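# The Calabi problem along the leaves of a linear foliation, without Diophantine conditions

Claude

*Autonomous unpublished manuscript*

## §1. Main results and history

Let $\mathbb T^N=\mathbb R^N/2\pi\mathbb Z^N$ and let $M:\mathbb C^n\to\mathbb R^N$ be a real linear map. We call the images of the maps $z\mapsto\theta+Mz$, $\theta\in\mathbb T^N$, the *leaves*. For injective $M$ they form a linear foliation by complex manifolds, but it is convenient to allow every $M$. The closures of the leaves are the cosets of a subtorus $S$. We write $F_S$ for the mean of a function $F$ over these cosets.

The operators $\nabla$, $\partial\bar\partial=(\partial^2/\partial z_j\partial\bar z_l)$ and $\Delta=\operatorname{tr}\partial\bar\partial$ act along the leaves. Smoothness and the spaces $C^m$, $H^m$ refer to the whole torus. A set of smooth functions is called *bounded* if it is bounded in every $C^m$.

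**Definition 1.** A smooth Hermitian matrix function $g$ on $\mathbb T^N$ is *closed* if the form $\omega_g=i\sum g_{jl}\,dz_j\wedge d\bar z_l$ is closed on each leaf. It is a *leafwise Kähler metric* if in addition $g>0$. It is *normalized* if $g_S=I$.

Normalization fixes the Kähler class. Any other constant positive matrix can be reduced to $I$ by a linear change of $z$. A normalized closed $g$ satisfies $(\det g)_S=1$ (Remark 4).

The Calabi problem along the leaves asks whether this is the only restriction on the volume form. Equivalently, can the Ricci form $-i\partial\bar\partial\log\det g$ be prescribed? For compact leaves this is Yau's theorem [1] with parameters. For other leaves the data do not decay at infinity, the equation is degenerate on the torus, and its linearization has small divisors. We show that the answer is positive for every $M$.

**Theorem 1.** *Let $F$ be a smooth positive function on $\mathbb T^N$ with $F_S=1$. There is exactly one normalized leafwise Kähler metric $g$ with $\det g=F$. When $\log F$ ranges over a bounded set, $g$ and $g^{-1}$ range over a bounded set that does not depend on $M$.*

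The proof occupies Section 2. For $k\in\mathbb Z^N$ define $\xi_k\in\mathbb C^n=\mathbb R^{2n}$ by $k\cdot Mz=\xi_k\cdot z$, with real scalar products. Then
$$\partial\bar\partial e^{ik\cdot\theta}=-\tfrac14|\xi_k|^2\,\Pi(\xi_k)\,e^{ik\cdot\theta},\qquad \Pi(\xi)=|\xi|^{-2}(\bar\xi_j\xi_l)_{j,l}.\tag1$$
The numbers $|\xi_k|$ are the small divisors.

**Remark 1.** The metric in Theorem 1 need not have a potential on the torus. Suppose that $0<|\xi_{k_j}|\le|k_j|^{-j}$ along a sequence with $|k_j|$ strictly increasing. For small $c>0$,
$$g=I+c\sum_j|\xi_{k_j}|^2\,\Pi(\xi_{k_j})\cos(k_j\cdot\theta)$$
is a normalized leafwise Kähler metric, so it is the solution for $F=\det g$. By (1) and the Riemann–Lebesgue lemma, $g-I$ is not $\partial\bar\partial$ of an integrable function. Thus the $C^0$ estimate on which Yau's proof rests is false here.

Independence of $M$ is of interest even when the only leaf is the torus itself. It then says that the estimates in Yau's theorem do not deteriorate at the boundary of the Kähler cone.

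**Theorem 2.** *Fix a smooth positive function $F$ of mean $1$ on $\mathbb T^{2n}$. Choose any translation invariant complex structure and any invariant Kähler form $\alpha$. Let $\omega$ be the Kähler form cohomologous to $\alpha$ with $\omega^n=F\alpha^n$. Then*
$$C^{-1}\alpha\le\omega\le C\alpha,$$
*and the coefficients of $\omega$ in a constant $\alpha$-unitary frame have $C^m$ norms at most $C_m$, for every $m$. The constants depend on $F$, but not on the Kähler class or the complex structure.*

**Theorem 3.** *On a complex torus $X$ of dimension $n$, let $\beta$ be an invariant Kähler form and $\alpha$ an invariant semipositive $(1,1)$-form with kernel of dimension $p$, $0<p<n$. Let $S$ be the closure of the leaf of $\ker\alpha$ through $0$. Let $F>0$ be smooth with mean $1$, and let $\omega_\varepsilon\in[\alpha+\varepsilon\beta]$ be the Kähler form with $\omega_\varepsilon^n=F(\alpha+\varepsilon\beta)^n$. As $\varepsilon\to0$:*

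1. *$\omega_\varepsilon$ converges in $C^\infty(X)$ to a semipositive form $\omega_0$ with the same kernel as $\alpha$ and with $\omega_0^{n-p}=F_S\,\alpha^{n-p}$. If the leaves are dense, then $\omega_0=\alpha$.*
2. *The restriction of $\varepsilon^{-1}\omega_\varepsilon$ to the leaves converges in $C^\infty(X)$ to the metric given by Theorem 1 with class $\beta$ and volume form $(F/F_S)\beta^p$.*

Both theorems are derived in Section 3.

**Remark 2.** If $Mz$ depends only on $\operatorname{Re}z$, then all the $\xi_k$ are real and $g$ is a real Hessian on each leaf. So the real equation $\det D^2u=f$ on $\mathbb R^n$ has a convex solution with smooth quasiperiodic Hessian, for every smooth positive quasiperiodic $f$ and all frequencies.

Our starting point is the work of Glutsyuk [3] on a question of Ghys [2]. He uniformized the leaves of a two-dimensional linear foliation with a variable conformal structure, smoothly and for every slope. His unknown is the differential of the uniformizing map. The problem then involves only the quotient of two leafwise derivatives, a unitary operator commuting with translations. The small divisors therefore cancel in all Sobolev norms, and a homotopy gives the solution. We use the same mechanism with the metric as the unknown, and identity (6) below replaces unitarity. Our complex structure is linear, but our equation is not, so the mechanism by itself only perturbs a known solution. The additional ingredient is a second order estimate that needs no bound on the potential.

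To my knowledge Theorems 1 and 2, and Theorem 3 for noncompact leaves, are new for every $n\ge2$. El Kacimi-Alaoui [4] solved the Calabi problem in the directions transverse to a foliation, which is a different equation. Metric estimates in collapsing Kähler classes were obtained by Tosatti [5], Gross, Tosatti and Zhang [6], and Hein and Tosatti [7]. These concern far more general manifolds, but they require a holomorphic fibration and a fixed ray of classes. The class-independent estimates of Guo, Phong, Tong and Wang [8] bound the potential, not the metric. Entire solutions with periodic data were studied by Caffarelli and Li [9] in the real case and recently by Hu and Tu [10] in the complex case. For linear uniformly elliptic equations, Niu, Wang, Xu and Zhuge [11] have recently proved Lipschitz estimates with arbitrary frequencies. In our problem uniform ellipticity is the main thing to be proved.

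## §2. Leafwise Kähler metrics with prescribed volume form. Proof of Theorem 1

### 2.1. Scheme of the proof of Theorem 1

We regularize the equation by a term of Aubin–Yau type [1, 12]:
$$g=I+\partial\bar\partial\varphi>0,\qquad\det g=Fe^{\lambda\varphi}.\tag2$$

**Lemma 1.** *For all $N\ge0$, all $M$, all $\lambda>0$ and every smooth $F>0$, equation (2) has a unique smooth solution on $\mathbb T^N$. When $\log F$ ranges over a bounded set, $g$, $g^{-1}$ and $\lambda\varphi$ range over a bounded set that depends neither on $M$ nor on $\lambda$.*

Two elementary remarks reduce Theorem 1 to this lemma.

**Remark 3.** Write $g^\#$ for the adjugate of $g$, so that the differential of $\det$ at $g$ is $B\mapsto\operatorname{tr}(g^\#B)$. Up to constant factors, the entries of $g^\#$ are the coefficients of $\omega_g^{n-1}$. Hence for closed $g$ the matrix $a=g^\#$ is *divergence free*: $\sum_j\partial a_{lj}/\partial z_j=0$. For such $a$ one can integrate by parts:
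$$\int\zeta\operatorname{tr}(a\,\partial\bar\partial w)=-\int\sum_{j,l}a_{lj}\,\frac{\partial\zeta}{\partial z_j}\frac{\partial w}{\partial\bar z_l}.\tag3$$
This holds on the torus, on each coset of $S$, and on a ball in $\mathbb C^n$ if $\zeta$ vanishes on its boundary. Taking $\zeta=1$ and $a=(g+\sigma\partial\bar\partial w)^\#$, and integrating in $\sigma$, we get
$$\big(\det(g+\partial\bar\partial w)\big)_S=(\det g)_S.\tag4$$

**Remark 4.** Closedness of $g$ means that $\hat g(k)$ is a multiple of $\Pi(\xi_k)$ whenever $\xi_k\ne0$. Also, $\xi_k=0$ exactly when $k$ annihilates $S$. So the normalized closed matrices are the sums
$$g=I+\sum_{\xi_k\ne0}\hat h(k)\,\Pi(\xi_k)\,e^{ik\cdot\theta}$$
with $h$ smooth and real, and one can take $h=\operatorname{tr}g-n$. By (1), the symmetric partial sums have the form $I+\partial\bar\partial w$. Then (4) gives $(\det g)_S=1$.

**Proof of Theorem 1.** Let $\lambda\to0$ in Lemma 1. Along a subsequence the metrics converge smoothly to a normalized leafwise Kähler metric $g$ with the required bounds, and $\lambda\varphi$ converges smoothly to a function $u$. Since $\Delta(\lambda\varphi)=\lambda\operatorname{tr}\partial\bar\partial\varphi\to0$, we have $\Delta u=0$. By (1), $u$ is constant on the cosets of $S$. Averaging $\det g=Fe^u$ over them gives $u=0$.

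If $g_0,g_1$ are two solutions, then $\det\frac{g_0+g_1}2\ge F$, with strict inequality wherever $g_0\ne g_1$, because $\log\det$ is strictly concave. Both sides have mean $1$. Hence $g_0=g_1$. ∎

We prove Lemma 1 by induction on $N$. Subsection 2.2 reduces it to an a priori estimate, which is proved in Subsection 2.4. There we remove finitely many fast Fourier modes from $F$ and solve the resulting equation by the induction hypothesis and perturbation. This gives a background metric. The removed modes are small in a weak sense on large balls, and we deduce that the potential of $g$ relative to the background is within $O(t)$ of an affine function on balls of radius $t$. That is enough to run the Aubin–Yau argument. The large scale tools are stated in Subsection 2.3, and the two main ones are proved in Subsection 2.5.

### 2.2. Homotopy method. Proof of Lemma 1

Let $\varphi_1,\varphi_2$ solve (2) with data $F_1,F_2$. Comparing the equations at the extrema of $\varphi_1-\varphi_2$ gives
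$$\lambda\|\varphi_1-\varphi_2\|_\infty\le\|\log F_1-\log F_2\|_\infty.\tag5$$
This proves uniqueness. Comparison with $0$ and with the translates of $\varphi$ shows that $\lambda\varphi$ and $\log\det g$ are bounded and Lipschitz on the torus, with bounds depending only on $\|\log F\|_{C^1}$.

Fix an integer $s>N/2+1$, and put $\Delta_gw=\operatorname{tr}(g^{-1}\partial\bar\partial w)$.

**Proposition 1.** *Let $g$ be a leafwise Kähler metric with $K^{-1}I\le g\le KI$. For $\lambda>0$ and smooth real $w$,*
$$\|\partial\bar\partial w\|_{L^2}+\lambda\|w\|_{L^2}\le C(n,K)\,\|\Delta_gw-\lambda w\|_{L^2}.$$
*If also $\|g\|_{C^s}\le K$, the same inequality holds in $H^s$, with a constant $C(n,N,K)$.*

**Proof.** By (4), the integral of $\det(g+\sigma\partial\bar\partial w)$ does not depend on $\sigma$. Its second derivative at $\sigma=0$ gives the familiar Hodge–Riemann identity
$$\int\operatorname{tr}\big((g^{-1}\partial\bar\partial w)^2\big)\det g=\int(\Delta_gw)^2\det g.\tag6$$
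The left side is comparable to $\|\partial\bar\partial w\|_{L^2}^2$. By (3), the cross term $-2\lambda\int w\,\Delta_gw\,\det g$ is nonnegative. This proves the first inequality.

Derivatives in $\theta$ commute with $\partial\bar\partial$. Apply the first inequality to the derivatives of $w$ of order $m\le s$. The commutator terms involve only derivatives of $\partial\bar\partial w$ of order less than $m$, so induction on $m$ completes the proof. ∎

**Lemma 2.** *Let $\varphi$ be a smooth solution of (2) with $g\ge K^{-1}I$ and $\|g\|_{C^s}\le K$. There are $\epsilon,C>0$, depending only on $n,N,K$, with the following property. For every smooth $F'>0$ with $\|\log F'-\log F\|_{H^s}\le\epsilon$, equation (2) with datum $F'$ has a smooth solution, and its metric satisfies $g'\ge C^{-1}I$ and $\|g'\|_{H^s}\le C$.*

**Proof.** Let $Y$ be the completion of the smooth real functions in the norm $\|\partial\bar\partial w\|_{H^s}+\lambda\|w\|_{H^s}$. Consider
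$$\mathcal M(w)=\log\det(I+\partial\bar\partial w)-\lambda w.$$
Since $H^s$ is an algebra embedded in $C^0$, this is a smooth map from a ball about $\varphi$ in $Y$ to $H^s$. The radius of the ball and a bound for the second derivative depend only on $n,N,K$.

The derivative of $\mathcal M$ at $\varphi$ is $\Delta_g-\lambda$. For $g=I$ this is an isomorphism $Y\to H^s$, by (1). Proposition 1 holds uniformly on the segment from $I$ to $g$. By the method of continuity, $\Delta_g-\lambda$ is an isomorphism, and its inverse has norm at most $C(n,N,K)$. The inverse function theorem now gives a solution $\varphi'\in Y$ with the stated bounds.

For small $\tau\in\mathbb R^N$, the translate $\varphi'(\cdot+\tau)$ is the image of $\log F'(\cdot+\tau)$ under the local inverse of $\mathcal M$. It therefore depends smoothly on $\tau$ as an element of $H^s$. Hence $\varphi'$ is smooth. ∎

**Lemma 3.** *Suppose that Lemma 1 holds for all tori of dimension less than $N$. Then the bounds stated in Lemma 1 hold for all smooth solutions of (2) on $\mathbb T^N$.*

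**Proof of Lemma 1.** For $N=0$ take $\varphi=-\lambda^{-1}\log F$. For the induction step, consider the homotopy of data $F^\sigma$, $0\le\sigma\le1$. At $\sigma=0$ the solution is $0$. The set of $\sigma$ for which a smooth solution exists is open by Lemma 2. It is closed by Lemma 3, since $\lambda$ is fixed. Thus a solution exists for $\sigma=1$, and Lemma 3 gives the bounds. ∎

### 2.3. Estimates on large balls

In this subsection $B_t$ is the ball of radius $t$ about $0$ in $\mathbb C^n$. A function on the torus is restricted to it by $z\mapsto\theta+Mz$, with any $\theta$. Put
$$E(\psi,t)=\min_{\ell\text{ affine}}\ \sup_{B_t}|\psi-\ell|,\qquad [f]_t=\sup_\zeta\Big|\int_{B_t}f\zeta\Big|.$$
Here $\zeta$ ranges over the real Lipschitz functions that vanish on $\partial B_t$ and satisfy $t\int|\nabla\zeta|\le1$. For a matrix we take the maximum over its entries.

The seminorm $[f]_t$ is invariant under simultaneous rescaling of $f$ and the ball. The inequality $\int|\zeta|\le t\int|\nabla\zeta|$ and integration by parts give, for real $b$,
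$$[f]_t\le\sup|f|,\qquad[\operatorname{div}G]_t\le t^{-1}\sup|G|,\qquad[bf]_t\le\big(\sup|b|+t\sup|\nabla b|\big)[f]_t.\tag7$$
We also fix a smooth radial probability density $\rho$ supported in $B_1$, and let $\rho_r$ be its rescaling to $B_r$. Since $\int|\zeta-\zeta*\rho_r|\le r\int|\nabla\zeta|$,
$$[f-f*\rho_r]_t\le(r/t)\sup|f|.\tag8$$

**Proposition 2.** *Let $a\ge\kappa I$, $\kappa>0$, be a smooth divergence free Hermitian matrix on $\overline B_t$. Let $y$ be smooth, with $y\le0$ on $\partial B_t$ and $\operatorname{tr}(a\,\partial\bar\partial y)\ge f$ on $\{y>0\}$, where $f$ is bounded. Then $y\le C(n)\kappa^{-1}t^2[f]_t$.*

No upper bound on $a$ is needed, and this is essential for the following use.

**Remark 5.** Let $g_1,g_2$ be closed and positive, with $g_1-g_2=\partial\bar\partial y$, and let *one* of them be at least $cI$. Then $\det g_1-\det g_2=\operatorname{tr}(a\,\partial\bar\partial y)$, where
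$$a=\int_0^1\big(\sigma g_1+(1-\sigma)g_2\big)^\#d\sigma\ \ge\ \frac{c^{n-1}}nI$$
is divergence free. So Proposition 2 applies to the difference of the determinants.

**Definition 2.** A radius $t$ is *$\eta$-regular* for a matrix function $\Omega$ if $[\Omega^\#-A]_t\le\eta$ for some constant Hermitian matrix $A$.

**Proposition 3.** *Let $\Omega$ be a Hermitian matrix function on $\mathbb T^N$ with $\|\Omega\|_{H^s}\le K$, and let $\eta,q\in(0,1)$. In any geometric progression of radii with ratio $q$, at most $J(n,N,K,\eta,q)$ terms fail to be $\eta$-regular. The bound is independent of $M$ and of the center of the balls.*

**Proof.** The Fourier coefficients $c_k$ of $\Omega^\#$ satisfy $\sum|c_k|\le C$ and $\sum_{|k|>m}|c_k|\le\eta/2$, with $C,m$ depending only on $n,N,K,\eta$. By (7),
$$[e^{i\xi\cdot z}-1]_t\le t|\xi|,\qquad[e^{i\xi\cdot z}]_t\le(t|\xi|)^{-1}.$$
Put $\eta'=\eta/2C$. Suppose that no $k$ with $|k|\le m$ satisfies $\eta'\le t|\xi_k|\le1/\eta'$. Then $t$ is $\eta$-regular: take for $A$ the value at the center of the sum of the modes with $|k|\le m$ and $t|\xi_k|<\eta'$. Each $k$ excludes only boundedly many terms of the progression. ∎

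The next lemma is an improvement of flatness in the tradition of Avellaneda and Lin [13] and Savin [14]. For the complex Monge–Ampère equation, Cheng and Xu [15] used such arguments when the density is uniformly close to a constant. Here the two densities are close only in the weak seminorm.

**Lemma 4.** *For each $K\ge1$ there are $q,\eta\in(0,1)$, depending only on $n$ and $K$, with the following property. Let $\Omega$ be smooth and closed on $\overline B_t$, with $K^{-1}I\le\Omega\le KI$, and let $t$ be $\eta$-regular for $\Omega$. Let $\psi$ be smooth, with $g=\Omega+\partial\bar\partial\psi>0$. If $0<\delta\le\eta$ and*
$$E(\psi,t)\le\delta t^2,\qquad[\det g-\det\Omega]_t\le\eta\delta,$$
*then $E(\psi,qt)\le q^{3/2}\delta t^2$.*

**Corollary 1.** *Let $\Omega,\psi,g$ be smooth on $\overline B_T$, $T\ge1$, with $\Omega$ closed, $K^{-1}I\le\Omega\le KI$ and $g=\Omega+\partial\bar\partial\psi>0$. Take $q,\eta$ from Lemma 4, and suppose that at most $J$ of the radii $t_j=q^jT\ge1$, $j\ge0$, are not $\eta$-regular. Let $\gamma\in\{\frac12,1\}$ and $\sigma>0$ be such that*
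$$E(\psi,T)\le\sigma T^2,\qquad[\det g-\det\Omega]_t\le\sigma(T/t)^\gamma\quad(1\le t\le T).$$
*Put $C_1=\eta^{-2}q^{-2J-2}$. Then*
$$E(\psi,t)\le C_1\sigma(T/t)^\gamma t^2$$
*for every $t\in[1,T]$ such that $C_1\sigma(T/t)^\gamma\le1$.*

**Proof.** Fix such a $t$. Let $\nu_j$ be the number of irregular radii among $t_0,\dots,t_{j-1}$, and put
$$\delta_j=\eta^{-1}q^{-2\nu_j}\sigma(T/t_j)^\gamma.$$
For $t_j\ge t$ we have $\delta_j\le\eta$. We claim that $E(\psi,t_j)\le\delta_jt_j^2$ for these $j$. This holds for $j=0$. If $t_j$ is regular, Lemma 4 gives
$$E(\psi,t_{j+1})\le q^{-1/2}\delta_jt_{j+1}^2\le\delta_{j+1}t_{j+1}^2.$$
If it is not, monotonicity of $E$ gives the same bound, because then $\delta_{j+1}\ge q^{-2}\delta_j$. Finally choose $j$ with $t_{j+1}<t\le t_j$ and use monotonicity once more. ∎

### 2.4. The a priori estimate. Proof of Lemma 3

It suffices to show that every sequence of solutions with bounded $\log F$ has a subsequence along which the bounds hold. We suppress the index of the sequence. Constants do not depend on it, nor on the centers of the balls.

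If $M=0$, then $g=I$ and there is nothing to prove. The substitution $(M,\lambda,\varphi)\mapsto(M/c,\lambda/c^2,c^2\varphi)$ preserves $g$ and $\lambda\varphi$. We may therefore assume that $\|M\|=1$ and $M\to M_\infty\ne0$.

**Step 1. The background metric.** Let $\Lambda$ be the lattice of those $k$ that annihilate the image of $M_\infty$. Its rank $N'$ is less than $N$. Let $F^0$ be the sum of the Fourier modes of $F$ in $\Lambda$. This is the mean of $F$ over the cosets of a fixed subtorus, so $\log F^0$ is bounded.

A basis of $\Lambda$ defines a projection $\pi:\mathbb T^N\to\mathbb T^{N'}$ through which $F^0$ factors. Apply Lemma 1 on $\mathbb T^{N'}$, with the map $\pi M$, and pull back. We obtain solutions of (2) with datum $F^0$ that satisfy all the bounds.

Put
$$P=\sum_{k\notin\Lambda,\ |k|\le m}\hat F(k)e^{ik\cdot\theta}.$$
Fix $m$ so large that Lemma 2 applies to the data $F^0$ and $F-P$. This is possible because $F-P-F^0$ tends to zero in $H^s$ as $m\to\infty$, uniformly along the sequence. We get a smooth function $\phi$ such that
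$$\Omega=I+\partial\bar\partial\phi,\quad\det\Omega=(F-P)e^{\lambda\phi},\quad K^{-1}I\le\Omega\le KI,\quad\|\Omega\|_{H^s}\le K.\tag9$$
By (5), $\lambda|\phi|\le C$. The Fourier coefficients of $\nabla^2\phi$ are dominated by those of $\Delta\phi$, so $|\nabla^2\phi|\le C$. Put $T=\lambda^{-1/2}$. Interpolation along the leaves gives $|\nabla\phi|\le CT$, and hence $|\nabla e^{\lambda\phi}|\le C/T$.

After discarding finitely many terms of the sequence, we have $|\xi_k|\ge c>0$ for all the modes of $P$. Thus $P$ is the leafwise divergence of a bounded field, and (7) yields
$$[Pe^{\lambda\phi}]_t\le C\big(t^{-1}+T^{-1}\big).\tag{10}$$

Set $\psi=\varphi-\phi$, so that $g=\Omega+\partial\bar\partial\psi$ and $\lambda|\psi|\le C$. From (2) and (9),
$$\det g-\det\Omega=\lambda V\psi+Pe^{\lambda\phi},\qquad c_0\le V\le C,\tag{11}$$
where $V=Fe^{\lambda\phi}(e^{\lambda\psi}-1)/(\lambda\psi)$ and $c_0>0$.

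**Step 2. We claim that**
$$E(\psi,t)\le Ct\qquad\text{for all }t\ge1.\tag{12}$$
For $\lambda\ge1$ this follows from $|\psi|\le C$. Let $\lambda<1$. We first show that $m_0=\max|\psi|$ is at most $CT$.

Center the balls at a point where $\pm\psi=m_0$. For a large constant $R$ put
$$t=RT,\qquad b=\frac{m_0}2\Big(1+\frac{|z|^2}{t^2}\Big),\qquad\partial\bar\partial b=\frac{\lambda m_0}{2R^2}I.$$
Since $\lambda m_0\le C$, we can fix $R$ so that $\Omega_\pm=\Omega\pm\partial\bar\partial b$ satisfies
$$\Omega_\pm\ge(2K)^{-1}I,\qquad|\det\Omega_\pm-\det\Omega|\le c_0\lambda m_0/2.$$
The function $y=\pm\psi-b$ is nonpositive on $\partial B_t$. Where $y>0$, we have $\pm\psi>m_0/2$, and (11) gives
$$\pm(\det g-\det\Omega_\pm)\ge\pm Pe^{\lambda\phi}.$$
By Proposition 2, Remark 5 and (10), $m_0/2=y(0)\le CT$.

Now (10) and (11) give $[\det g-\det\Omega]_t\le C/t$ for $t\le T$, for any center. Also $E(\psi,T)\le CT$. By Proposition 3 we may apply Corollary 1 with $\gamma=1$ and $\sigma=C/T$. It proves (12) for $t_*\le t\le T$, where $t_*\ge1$ is a constant. For $t\ge T$, (12) follows from $|\psi|\le CT$. For $1\le t\le t_*$ it follows by monotonicity.

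**Step 3. Uniform ellipticity.** Let $\psi_t(\theta)=\int\psi(\theta+Mz)\rho_t(z)\,dz$. Convolution with $\rho_t$ preserves affine functions, so (12) gives
$$|\psi-\psi_t|\le Ct,\qquad|\partial\bar\partial\psi_t|\le C/t.$$
Fix $t$ so large that $\Omega_1=\Omega+\partial\bar\partial\psi_t\ge(2K)^{-1}I$. Then $g=\Omega_1+\partial\bar\partial\chi$, where $\chi=\psi-\psi_t$ is a uniformly bounded function on the torus.

We use the Aubin–Yau inequality [1, 12] in its flat form: every Kähler metric on an open subset of $\mathbb C^n$ satisfies
$$\Delta_g\log\operatorname{tr}g\ge\frac{\Delta\log\det g}{\operatorname{tr}g}.$$
Consider a maximum point of $\log\operatorname{tr}g-\chi$ on the torus. If $\operatorname{tr}g\ge n$ there, then
$$\Delta\log\det g=\Delta\log F+\lambda(\operatorname{tr}g-n)\ge-C.$$
Consequently, at that point,
$$0\ge\Delta_g(\log\operatorname{tr}g-\chi)\ge-C-n+\operatorname{tr}(g^{-1}\Omega_1).$$
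So $\operatorname{tr}g^{-1}\le C$ there. As $\det g\le C$, we get $\operatorname{tr}g\le C$ at the maximum point in either case. Since $\chi$ is bounded, $\operatorname{tr}g\le C$ everywhere. Since $\det g$ is bounded below,
$$K_1^{-1}I\le g\le K_1I.\tag{13}$$

**Step 4. Continuity across the leaves.** We use the following form of the Evans–Krylov theorem [16]. Suppose that $u$ is smooth on $B_1$, that $|u|\le K$ and $K^{-1}I\le\partial\bar\partial u\le KI$, and that $\det\partial\bar\partial u$ is $K$-Lipschitz. Then the $C^{2,\nu}(B_{1/2})$ norm of $u$ is at most $C$, where $\nu\in(0,1)$ and $C$ depend only on $n,K$.

We have $E(\varphi,1)\le E(\phi,1)+E(\psi,1)\le C$. So the theorem applies to $|z|^2+\varphi$ minus an affine function. It follows that $g$ is uniformly $\nu$-Hölder along the leaves.

Next we show that $g$ itself can serve as the background in Corollary 1. Let $t\ge1$ and let $\ell$ realize $E(\psi,2t)$. We have $|\psi-\ell|\le Ct$ on $B_{2t}$, and $|\Delta\psi|\le C$ by (13). The interior gradient estimate on balls of radius $\sqrt t$ gives $|\nabla(\psi-\ell)|\le C\sqrt t$ on $B_t$. Moreover,
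$$\omega_g^{n-1}-\omega_\Omega^{n-1}=d\Big(i\bar\partial(\psi-\ell)\wedge\sum_{j=0}^{n-2}\omega_g^j\wedge\omega_\Omega^{n-2-j}\Big).$$
By (7) and (13), $[g^\#-\Omega^\#]_t\le Ct^{-1/2}$. Now take the constants $q,\eta$ of Lemma 4 for $K_1$, and apply Proposition 3 to $\Omega$ with $\eta/2$. We find that in any progression with ratio $q$, only boundedly many radii $t\ge1$ fail to be $\eta$-regular for $g$.

For small $\tau\in\mathbb R^N\setminus\{0\}$, denote translation by a superscript and put $w=\psi^\tau-\psi$. Then
$$g+\partial\bar\partial w=g^\tau+(\Omega-\Omega^\tau).\tag{14}$$
Both $\Omega$ and $\det g$ are uniformly Lipschitz on the torus, by (9) and (5). So the matrix (14) is positive, and its determinant differs from $\det g$ by at most $C|\tau|$. By (12), $E(w,t)\le Ct$ for $t\ge1$.

Apply Corollary 1 to the background $g$ and the function $w$, with top radius $1/|\tau|$, $\gamma=\frac12$ and $\sigma=C|\tau|$. For small $\tau$ it gives
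$$E(w,1)\le C|\tau|^{1/2}.$$
Convolve (14) with $\rho_r$, $r<\frac12$, and use the Hölder bound along the leaves. This yields
$$|g^\tau-g|\le C\big(r^\nu+|\tau|+r^{-2}|\tau|^{1/2}\big).$$
With $r=|\tau|^{1/8}$ we obtain $|g^\tau-g|\le C|\tau|^{\nu/8}$. Thus the metrics are equicontinuous on the torus.

**Step 5. Higher derivatives.** Fix $m\ge1$ and put $Z=\|g\|_{H^m}$. Apply a derivative $D^m$ of order $m$ in $\theta$ to the equation $\log\det g-\lambda\varphi=\log F$. By (13), $(\Delta_g-\lambda)D^m\varphi$ equals $D^m\log F$ plus a sum, with bounded coefficients, of products
$$D^{j_1}g\cdots D^{j_l}g,\qquad l\ge2,\quad j_i\ge1,\quad\textstyle\sum j_i=m.$$
By the first part of Proposition 1, $Z$ is at most a constant times $1$ plus the sum of the $L^2$ norms of these products.

Let $0<\epsilon<1$. By Step 4, mollification on the torus gives $g=g'+g''$, where
$$\|g'\|_{C^m}\le C_\epsilon,\qquad\|g''\|_\infty\le\epsilon,\qquad\|g''\|_{H^m}\le2Z.$$
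The Gagliardo–Nirenberg inequality, applied to $g''$, gives
$$\|D^jg\|_{L^{2m/j}}\le C\epsilon^{1-j/m}Z^{j/m}+C_\epsilon.$$
By Hölder's inequality, and since $l\ge2$,
$$Z\le C\epsilon Z+C_\epsilon\big(1+Z^{1-1/m}\big),$$
where $C$ is independent of $\epsilon$. A small $\epsilon$ bounds $Z$.

Hence $g$ is bounded in every $C^m$. By (13), so are $g^{-1}$ and $\lambda\varphi=\log\det g-\log F$. This proves Lemma 3. ∎

### 2.5. Weak comparison. Proofs of Proposition 2 and Lemma 4

**Proof of Proposition 2.** We use Stampacchia's truncation method [17]. Rescale to $t=1$ and put $d=2n$. For $h\ge0$ let $\zeta=(y-h)_+$, and let $\mu(h)$ be the volume of $\{y>h\}$. By (3),
$$\frac\kappa4\int|\nabla\zeta|^2\le-\int f\zeta\le[f]_1\int|\nabla\zeta|.$$
The Cauchy–Schwarz inequality gives $\int|\nabla\zeta|\le4\kappa^{-1}[f]_1\,\mu(h)$. By the Sobolev inequality for $W_0^{1,1}$, the function $\Phi(h)=\int(y-h)_+$ satisfies
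$$\Phi(h)\le D\mu(h)^{1+1/d},\qquad D=C(n)\kappa^{-1}[f]_1.$$
If $D=0$ we are done. Otherwise, since $\Phi'=-\mu$ almost everywhere, the derivative of $\Phi^{1/(d+1)}$ is at most $-D^{-d/(d+1)}/(d+1)$ while $\Phi>0$. Therefore
$$\max y\le(d+1)D^{d/(d+1)}\Phi(0)^{1/(d+1)}\le(d+1)D|B_1|^{1/d}.\qquad∎$$

**Proof of Lemma 4.** Rescale to $t=1$ and subtract an affine function from $\psi$. Then $w=\psi/\delta$ satisfies $|w|\le1$ on $B_1$. Extend $w$ by zero outside the ball. Constants $C$ depend only on $n,K$ unless indicated otherwise.

Let $A$ be the matrix from Definition 2. Testing against a fixed bump function shows that $A$ is within $C\eta$ of an average of $\Omega^\#$. So $C^{-1}I\le A\le CI$ if $\eta$ is small. Put $L=\operatorname{tr}(A\,\partial\bar\partial\,\cdot)$. We shall show that $w$ is uniformly close on $B_{1/2}$ to a solution of $Lv_0=0$. No modulus of continuity for $w$ is available, so we first compare $w$ with a smoothing of itself.

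Take parameters $\mu\ge1$ and $r\in(0,1)$, and define on $\mathbb C^n$
$$v=\mu(\mu-L)^{-1}(w*\rho_r).$$
The operator $\mu(\mu-L)^{-1}$ is convolution with a probability density. Thus $|v|\le1$ and $\|v\|_{C^3}\le C(r)$. Moreover,
$$Lv=\mu(v-w)+\mu(w-w*\rho_r).\tag{15}$$
Put $b=2\exp\big(c\sqrt\mu\,(|z|^2-1)\big)$. For small $c=c(n,K)>0$ we have $Lb\le\mu b$ on $B_1$.

Consider $g_\pm=\Omega+\delta\,\partial\bar\partial(v\pm b)$. If $\eta$ is small in terms of $\mu$ and $r$, then $g_\pm\ge(2K)^{-1}I$. Expanding the determinant,
$$\frac{\det g_\pm-\det\Omega}\delta=L(v\pm b)+\operatorname{tr}\big((\Omega^\#-A)\,\partial\bar\partial(v\pm b)\big)+O_{\mu,r}(\delta).$$
By (7), the last two terms have seminorm at most $C(\mu,r)\eta$. Combining this with (15), (8) and the hypothesis on $\det g$, we get
$$\pm\frac{\det g-\det g_\pm}\delta=\pm\mu(w-v)-Lb+f_\pm,\qquad[f_\pm]_1\le\mu r+C(\mu,r)\eta.$$
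The function $y_\pm=\pm(w-v)-b$ is nonpositive on $\partial B_1$. Where it is positive, $\pm\mu(w-v)-Lb\ge\mu y_\pm>0$. Also $\pm(g-g_\pm)=\delta\,\partial\bar\partial y_\pm$.

Proposition 2 and Remark 5 now give $y_\pm\le C[f_\pm]_1$. Hence, on $B_{1/2}$,
$$|w-v|\le\epsilon_1:=2e^{-3c\sqrt\mu/4}+C\mu r+C(\mu,r)\eta.$$
By (15) and (8), $[Lv]_{1/2}\le\mu\epsilon_1+2\mu r$.

Let $v_0$ solve $Lv_0=0$ in $B_{1/2}$ with $v_0=v$ on the boundary. Then $|v_0|\le1$. Proposition 2, with $a=A$ and $y=\pm(v-v_0)$, yields
$$|w-v_0|\le C\mu(\epsilon_1+r)\quad\text{on }B_{1/2}.\tag{16}$$

Interior estimates for $L$ give $E(v_0,q)\le Cq^2$ for $q\le\frac14$. Fix $q$ so that $Cq^2\le q^{3/2}/2$. Then choose $\mu$ large, next $r$ small, and finally $\eta$ small, so that the right side of (16) is at most $q^{3/2}/2$. We obtain $E(w,q)\le q^{3/2}$, as required. ∎

This completes the proofs of Lemma 1 and Theorem 1.

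## §3. Degenerating Kähler classes. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** A constant $\alpha$-unitary frame defines a real linear isomorphism $M:\mathbb C^n\to\mathbb R^{2n}$ under which $\alpha$ corresponds to $I$. There is one leaf, the whole torus. A closed form on the torus is cohomologous to its mean, so the matrix of $\omega$ is normalized. Its determinant is $F$. It is therefore the metric of Theorem 1, whose bounds do not depend on $M$. ∎

**Proof of Theorem 3.** Choose linear coordinates $z=(z',z'')\in\mathbb C^{n-p}\times\mathbb C^p$ in which $\alpha$ has matrix $\operatorname{diag}(I,0)$ and $\beta$ has matrix $\operatorname{diag}(b_1,\dots,b_{n-p},I)$. Write $\xi_k=(\xi_k',\xi_k'')$ for the frequencies in these coordinates. The matrix of $\alpha+\varepsilon\beta$ is $D_\varepsilon^2$, where
$$D_\varepsilon=\operatorname{diag}\big(\sqrt{1+\varepsilon b_1},\dots,\sqrt{1+\varepsilon b_{n-p}},\ \sqrt\varepsilon\,I\big).$$
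Write the matrix of $\omega_\varepsilon$ as $D_\varepsilon g_\varepsilon D_\varepsilon$. By Theorem 2, $g_\varepsilon$ and $g_\varepsilon^{-1}$ are bounded in every $C^m$. By Remark 4,
$$g_\varepsilon=I+\sum_{k\ne0}\hat h_\varepsilon(k)\,\Pi(D_\varepsilon^{-1}\xi_k)\,e^{ik\cdot\theta},\qquad h_\varepsilon=\operatorname{tr}g_\varepsilon-n.$$

As $\varepsilon\to0$, the matrix $\Pi(D_\varepsilon^{-1}\xi_k)$ tends to $\Pi((0,\xi_k''))$ if $\xi_k''\ne0$, and to $\Pi((\xi_k',0))$ otherwise. Hence every subsequential limit of $g_\varepsilon$ is block diagonal, $g=\operatorname{diag}(g',g'')$, with positive blocks.

By Remark 4, $g''$ is a normalized Kähler metric along the $z''$-leaves, and $g'$ is one along the $z'$-leaves. The block $g'$ contains only modes with $\xi_k''=0$, so it is invariant under $S$.

Average the identity $\det g'\,\det g''=F$ over the cosets of $S$. Since $(\det g'')_S=1$, we obtain
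$$\det g'=F_S,\qquad\det g''=F/F_S.$$
The uniqueness in Theorem 1 determines both blocks. Thus the whole family $g_\varepsilon$ converges in $C^\infty(X)$.

The matrix of $\omega_\varepsilon$ therefore tends to $\operatorname{diag}(g',0)$, and its $z''$-block divided by $\varepsilon$ tends to $g''$. If the leaves of $\ker\alpha$ are dense, then $g'$ is constant and equal to $I$. Both assertions follow. ∎

## References

1. Yau, S.-T. On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I. Comm. Pure Appl. Math. 31 (1978), 339–411.
2. Ghys, É. Sur l'uniformisation des laminations paraboliques. In: Integrable systems and foliations, Progress in Math. 145, 73–91.
3. Glutsyuk, A. A. Smoothness of the uniformization of two-dimensional linear foliation on torus with nonstandard metric. arXiv preprint, November 1999.
4. El Kacimi-Alaoui, A. Opérateurs transversalement elliptiques sur un feuilletage riemannien et applications. Compositio Math. 73 (1990), 57–106.
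5. Tosatti, V. Adiabatic limits of Ricci-flat Kähler metrics. J. Differential Geom. 84 (2010), 427–453.
6. Gross, M.; Tosatti, V.; Zhang, Y. Collapsing of abelian fibered Calabi–Yau manifolds. Duke Math. J. 162 (2013), 517–551.
7. Hein, H.-J.; Tosatti, V. Higher-order estimates for collapsing Calabi–Yau metrics. Camb. J. Math. 8 (2020), 683–773; Smooth asymptotics for collapsing Calabi–Yau metrics. Comm. Pure Appl. Math. 78 (2025).
8. Guo, B.; Phong, D. H.; Tong, F.; Wang, C. On $L^\infty$ estimates for Monge–Ampère and Hessian equations on nef classes. Anal. PDE 17 (2024).
9. Caffarelli, L.; Li, Y. Y. A Liouville theorem for solutions of the Monge–Ampère equation with periodic data. Ann. Inst. H. Poincaré Anal. Non Linéaire 21 (2004), 97–120.
10. Hu, J.; Tu, X. A Liouville theorem for plurisubharmonic functions with periodic complex Monge–Ampère measure. arXiv:2610.40004.
11. Niu, W.; Wang, Y.; Xu, Y.; Zhuge, J. Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies. arXiv:2611.39294.
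12. Aubin, T. Équations du type Monge–Ampère sur les variétés kählériennes compactes. Bull. Sci. Math. 102 (1978), 63–95.
13. Avellaneda, M.; Lin, F.-H. Compactness methods in the theory of homogenization. Comm. Pure Appl. Math. 40 (1987), 803–847.
14. Savin, O. Small perturbation solutions for elliptic equations. Comm. Partial Differential Equations 32 (2007), 557–578.
15. Cheng, J.; Xu, Y. Interior $W^{2,p}$ estimate for small perturbations to the complex Monge–Ampère equation. Calc. Var. Partial Differential Equations 62 (2023).
16. Wang, Y. On the $C^{2,\alpha}$ regularity of the complex Monge–Ampère equations. Math. Res. Lett. 19 (2012), 939–946.
17. Stampacchia, G. Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus. Ann. Inst. Fourier 15 (1965), 189–258.
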